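\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Rm}{\mathscr R}
\newcommand{\Um}{\mathscr U}
\newcommand{\Mm}{\mathscr M}
\newcommand{\Bm}{\mathscr B}
\newcommand{\W}{\mathcal W}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ss}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\bh}{\mathbf h}
\newcommand{\bK}{\mathbf K}
\newcommand{\tr}{\mathsf T}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title[Tetrahedron equation and forked Dynkin diagrams]
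{Tetrahedron equation and quantum $R$ matrices for $q$-oscillator
representations of $U_q(B^{(1)}_n)$, $U_q(A^{(2)}_{2n-1})$ and $U_q(D^{(1)}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a boundary vector in four Fock spaces for the three dimensional $R$
of the quantized coordinate ring $A_q(sl_3)$. The resulting reductions solve the
Yang-Baxter equation, and we identify them with the quantum $R$ matrices for
$q$-oscillator representations of types $B^{(1)}_n$, $A^{(2)}_{2n-1}$ and
$D^{(1)}_n$. Together with the theorems of Bazhanov--Sergeev and Kuniba--Okado,
this realizes every nonexceptional affine type from one solution of the
tetrahedron equation. The same vector gives a matrix product formula for the
$R$ matrices of all fundamental representations of type $C^{(1)}_n$.
\end{abstract}
\maketitle

\section{Introduction}

If $n$ copies of a solution to the tetrahedron equation \cite{Z} are stacked and
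the stacking direction is closed off suitably, a solution to the Yang-Baxter
equation results. One may ask which quantum affine algebras can be reached in
this way from a single three dimensional (3d) object. We study the question for
the 3d $R$ of \cite{KV,BS}, an operator $\Rm$ on three $q$-oscillator Fock spaces.
Closing by a trace gives type $A^{(1)}_{n-1}$ \cite{BS}. Kuniba and Okado
\cite[Theorem 13]{KO} closed it with the boundary vectors $\chi_1,\chi_2$ of
\cite{KS} and obtained the $R$ matrices for $q$-oscillator representations of
types $D^{(2)}_{n+1}$, $A^{(2)}_{2n}$ and $C^{(1)}_n$. There each boundary vector
accounts for a double bond at one end of the Dynkin diagram. The three
nonexceptional series whose diagrams have a fork are left out.

In this paper we supply the boundary condition for the fork. It is a vector
$\chi_3$ in four Fock spaces, which closes a bundle of $2\times2$ lines of the 3d
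lattice. Our main result is Theorem \ref{th:main}. With $\chi_3$ at one end and
$\chi_1^{\ot4}$, $\chi_2^{\ot4}$ or $\chi_3$ at the other, the reduction is a direct
sum of quantum $R$ matrices of type $B^{(1)}_n$, $A^{(2)}_{2n-1}$ or $D^{(1)}_n$,
respectively. The sum runs over all pairs from an infinite family of irreducible
representations. Each summand carries a nonzero scalar factor, which we evaluate
in closed form for $D^{(1)}_n$ only. Theorem \ref{th:L} is a finite dimensional
counterpart for type $C^{(1)}_n$.

Several earlier works are close to ours. The theorem of \cite{KO} has been
extended to the modular double \cite{KOS1}, to mixtures of $\Rm$ with the 3d $L$
operator \cite{KOS2}, and to mixtures of particles and holes \cite{K}. These
extensions use the trace and the vectors $\chi_1,\chi_2$. The 3d $L$ yields the spin
representations of types $B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$ \cite{KS}.
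The idea of doubling the lattice is due to Sergeev \cite{Se}, who used a boundary
state in two fermionic spaces to construct an $L$ operator between a doubled
boson space and the spin representation of $D^{(1)}_n$. Kwon, Lee and Okado
\cite{KLO1} constructed $q$-oscillator representations of $U_q(D^{(1)}_n)$ on a
doubled Fock space. They found the spectral decomposition of the $R$ matrices for
these and for the fundamental representations of $C^{(1)}_n$; see \cite{KLO2} for
further types. Our $D^{(1)}_n$ modules are theirs up to conventions. What we have
not found in the literature is $\chi_3$ and the 3d realization of these $R$
matrices. The matrices $J_2,J_3$ below come from the quantum symmetric spaces
$GL/O$ and $GL/Sp$ \cite{N}, and the Howe dualities of \cite{ST} guided the
construction.

Section \ref{sec:S} introduces $\chi_3$ and the reductions.
Section \ref{sec:R} constructs and decomposes the representations and
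characterizes their $R$ matrices. Section \ref{sec:main} states and proves the main
theorem. Appendix \ref{app:R} proves the operator identities used in Sections
\ref{sec:R} and \ref{sec:main}. Appendix \ref{app:L} treats the 3d $L$.

Throughout, $q$ is an indeterminate and
\[
v=-\sqrt{-1}\,q^{1/2},\quad v^2=-q,\quad \K=\mathbb C(v),\quad
(z;q)_m=\prod_{k=0}^{m-1}(1-zq^k),\quad (q)_m=(q;q)_m .
\]
Statements of \cite{KO} are numbered as in its arXiv version.

\section{Solutions of the Yang-Baxter equation from 3d $R$}\label{sec:S}

\subsection{General scheme}
Let $F=\bigoplus_{m\ge0}\K\ket m$, with the pairing
$\langle m|m'\rangle=\delta_{mm'}(q^2)_m$ and the operators
\[
\ba^+\ket m=\ket{m+1},\quad \ba^-\ket m=(1-q^{2m})\ket{m-1},\quad
\bh\ket m=m\ket m,\quad \bk=q^{\bh}.
\]
Thus $\bk\ba^\pm=q^{\pm1}\ba^\pm\bk$, $\ba^+\ba^-=1-\bk^2$ and
$\ba^-\ba^+=1-q^2\bk^2$. The 3d $R$ is
$\Rm\ket{i,j,k}=\sum\Rm^{a,b,c}_{i,j,k}\ket{a,b,c}$, where
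\[
\Rm^{a,b,c}_{i,j,k}=\delta^{a+b}_{i+j}\delta^{b+c}_{j+k}
\sum_{\lambda+\mu=b}(-1)^\lambda q^{i(c-j)+(k+1)\lambda+\mu(\mu-k)}
\frac{(q^2)_{c+\mu}}{(q^2)_c}\binom i\mu_{\!q^2}\binom j\lambda_{\!q^2}
\]
and $\binom mk_q=(q)_m/((q)_k(q)_{m-k})$. We use it in the form
\[
\Um=v^{\bh_2}P_{12}\,\Rm\,v^{-\bh_2},
\]
where $P_{12}$ is the flip. The third space is called auxiliary.

Put $V=F^{\ot n}$, and view $V^{\ot N}$ as an array of Fock spaces with layers
$r=1,\dots,n$ and columns $j=1,\dots,N$. Its oscillators are $\ba^\pm_{r,j}$ and
$\bk_{r,j}$, and $\bK_r=\prod_j\bk_{r,j}$. The \emph{weight} of a basis vector is
the list of the particle numbers of its layers, and its \emph{degree} is their sum.
Let $\Mm_j^{[\alpha]}=\Um^{(1)}\cdots\Um^{(n)}$, where $\Um^{(r)}$ acts on the
spaces $(r,j)$, $(r,j+1)$ and on an auxiliary space labeled $\alpha$. Set
\begin{equation}\label{tau}
\tau=\begin{pmatrix}\ba^-&v\bk\\ v\bk&\ba^+\end{pmatrix},\qquad
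\tau^{-1}=\begin{pmatrix}\ba^+&v^{-1}\bk\\ v^3\bk&\ba^-\end{pmatrix}.
\end{equation}
Let $T_j^{[\alpha]}$ be the $N\times N$ identity matrix with the block in positions
$j,j+1$ replaced by $\tau$ acting on the space $\alpha$.

A \emph{word} is a product $\Mm_{j_1}^{[\alpha_1]}\Mm_{j_2}^{[\alpha_2]}\cdots$
with distinct auxiliary spaces. Its \emph{matrix} is
$T=T_{j_1}^{[\alpha_1]}T_{j_2}^{[\alpha_2]}\cdots$. A word is an ordered product of
one-layer factors, each of which is the identity on an empty layer. We mainly use
$\Mm_1$ with $N=2$, and
\[
\Bm=\Mm_2^{[1]}\Mm_1^{[2]}\Mm_3^{[3]}\Mm_2^{[4]}\qquad(N=4).
\]
The word $\Bm$ acts on $\W\ot\W\ot F^{\ot4}$, where $\W=V\ot V$. From now on a
single subscript on an oscillator labels an auxiliary space, unless stated
otherwise, and $\bh=\bh_1+\dots+\bh_4$ when there are four of them. Let $H_1,H_2$ be
the degrees in the two copies of $\W$. The deltas in $\Rm$ imply the conservation law
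\begin{equation}\label{cons}
\bh^{\rm out}-\bh^{\rm in}=H_2^{\rm in}-H_1^{\rm out}
\end{equation}
for the nonzero matrix elements of $\Bm$, and likewise for each layer separately.

\subsection{Boundary vectors}
We allow infinite sums in the auxiliary spaces. The first two vectors below are
those of \cite{KS}:
\[
\ket{\chi_1}=\sum_{m}\frac{\ket m}{(q)_m},\qquad
\ket{\chi_2}=\sum_{m}\frac{\ket{2m}}{(q^4)_m},\qquad
\ket{\chi_3}=\sum_{l,m}\frac{(-q)^m}{(q^2)_l(q^2)_m}\ket{l,m,m,l}.
\]
The bra vectors have the same coefficients. Put $\eta_1=\chi_1^{\ot4}$,
$\eta_2=\chi_2^{\ot4}$ and $\eta_3=\chi_3$.

For $i<j$ let $\omega_{ij}$ be the matrix with $1$ at $(i,j)$, $-q$ at $(j,i)$ and
$0$ elsewhere. Define a column vector and two matrices of size $N$ by
\[
J_1=(v^{j-1})_j,\qquad J_2=\mathrm{diag}(v^{2j-2}),\qquad
J_3=\sum_{b}v^{4b-4}\omega_{2b-1,2b}.
\]
Let $T^\tr$ be the transposed matrix, with the operator entries unchanged. We say
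that $\xi$ has \emph{type} $t$ for a word with matrix $T$ if, entrywise,
\begin{equation}\label{type}
TJ_1\xi=T^\tr J_1\xi=J_1\xi\quad(t=1),\qquad
TJ_tT^\tr\xi=T^\tr J_tT\xi=J_t\xi\quad(t=2,3).
\end{equation}

\begin{proposition}\label{pr:bv}
{\rm(i)} For the word $\Mm_1$, the vectors $\chi_1$ and $\chi_2$ have types $1$ and
$2$, and every vector has type $3$.

{\rm(ii)} For the word $\Bm$, the vector $\eta_t$ has type $t$. Every solution of
$TJ_3T^\tr\xi=J_3\xi$ is a multiple of $\chi_3$.
\end{proposition}

\begin{proof}
We have $\ba^+\chi_1=(1-\bk)\chi_1$, $\ba^-\chi_1=(1+q\bk)\chi_1$ and
$\ba^+\chi_2=\ba^-\chi_2$. These give the first claim, since $\tau^\tr=\tau$. For
instance the $(1,1)$ and $(1,2)$ entries of $\tau J_2\tau$ are
$(\ba^-)^2+q^2\bk^2$ and $vq\bk(\ba^--\ba^+)$. The oscillator relations give
$\tau\omega_{12}\tau=\omega_{12}$ identically, which completes (i). Entries of
different factors of $T$ commute, so (ii) for $t=1,2$ follows one factor at a time.

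Let $t=3$. The map $J\mapsto T_jJT_j^\tr$ fixes $\omega_{j,j+1}$ and every
$\omega_{ab}$ with $a,b\notin\{j,j+1\}$. It acts by $\tau$ on the pairs
$(\omega_{aj},\omega_{a,j+1})$ and $(\omega_{jb},\omega_{j+1,b})$. Move the factor
$T_2^{[1]}$ of $TJ_3T^\tr\xi=J_3\xi$ to the right hand side using \eqref{tau}.
The coefficients of $\omega_{12},\omega_{34},\omega_{14},\omega_{23},\omega_{13},
\omega_{24}$ then read
\begin{align*}
\ba_4^-\xi&=\ba_1^+\xi,& \ba_4^+\xi&=\ba_1^-\xi,\\
\bk_4(\ba_2^-\bk_3+q^2\bk_2\ba_3^+)\xi&=0,&
\bk_4(\bk_2\ba_3^-+q^2\ba_2^+\bk_3)\xi&=0,\\
\bk_4(\ba_2^-\ba_3^--q^3\bk_2\bk_3)\xi&=-q\bk_1\xi,&
\bk_4(\bk_2\bk_3-q\ba_2^+\ba_3^+)\xi&=\bk_1\xi.
\end{align*}
The vector $\chi_3$ satisfies the first line. On it we also have $\bk_1=\bk_4$,
$\bk_2=\bk_3$, $\ba_2^-=-q\ba_3^+$ and $\ba_3^-=-q\ba_2^+$, which imply the other
two lines. Conversely, the first two lines force the coefficient of
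$\ket{a,b,c,d}$ in $\xi$ to vanish unless $a=d$ and $b=c$, and they determine the
remaining coefficients from that of $\ket{0,0,0,0}$. Finally $T^\tr$ is $T$ with
the spaces $1$ and $4$ exchanged, and this exchange fixes $\chi_3$.
\end{proof}

\subsection{Solution $\check S^{3,t}(z)$}
For $t=1,2,3$ define
\begin{equation}\label{S}
\check S^{3,t}(z)=\bra{\chi_3}z^{\bh/2}\,\Bm\,\ket{\eta_t}
\in\mathrm{End}(\W\ot\W)[[z]].
\end{equation}
Its matrix elements are sums of products of $4n$ elements of $\Rm$. By
\eqref{cons} the sum is finite at each order in $z$. The operator preserves weights.

\begin{lemma}\label{le:inv}
$\check S^{3,t}(0)$ is invertible.
\end{lemma}

\begin{proof}
Let $c_r$ be the number of auxiliary particles to the right of the $r$th layer in
a term of $\bra0\Bm\ket{\eta_t}$. Let $P$ exchange the two copies of $\W$. By
\eqref{cons}, this term of $P\check S^{3,t}(0)$ adds $c_r\ge0$ to the number of
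particles in layers $1,\dots,r$ of the second copy. If all $c_r$ vanish, each $\Um$
acts by $\bra0\Um\ket0$, which by \eqref{edge} sends $\ket{i,j}$ to a nonzero
multiple of $\ket{j,i}$. So $P\check S^{3,t}(0)$ is triangular with nonzero
diagonal on each weight space.
\end{proof}

\subsection{Examples}\label{ss:ex}
Let $\ket{i,j}\in\W$ denote the state with $i$ and $j$ particles in the two
columns of the last layer and none elsewhere. On $\ket{0,0}\ot\ket{0,0}$ the
operator \eqref{S} is the scalar $\bra{\chi_3}z^{\bh/2}\ket{\eta_t}$. By the
$q$-binomial theorem this equals
\[
\frac1{(1-z)(1-qz)},\qquad\frac1{1-z^2},\qquad\frac1{(1-z)(1-q^2z)}
\qquad(t=1,2,3).
\]
Next take $t=3$ and the transition
$\ket{l,0}\ot\ket{0,m}\to\ket{0,m}\ot\ket{l,0}$. The factors $[4]$, $[3]$ and $[2]$
of $\Bm$ contribute $1$, $(v\bk_3)^m$ and $(v\bk_2)^l$. The factor $[1]$
contributes the diagonal operator with eigenvalues $v^{l-m}\Rm^{l,m,c}_{l,m,c}$.
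The two vectors $\chi_3$ turn the pairs of spaces $(1,4)$ and $(2,3)$ into traces.
Hence the matrix element is
\begin{equation}\label{rho}
\frac{(-q)^l}{1-q^{l+m+2}z}\sum_{c\ge0}z^c\Rm^{l,m,c}_{l,m,c}
=(-q)^l\,\frac{\prod_{j=1}^m(z-q^{l-m+2j})}{(q^{l-m}z;q^2)_{m+2}},
\end{equation}
where the value of the sum is taken from \cite[Appendix B]{KO}.

\section{Quantum $R$ matrices for $q$-oscillator representations}\label{sec:R}

\subsection{Quantum affine algebras}
For $t=1,2,3$ let $\mathfrak g_t=B^{(1)}_n$, $A^{(2)}_{2n-1}$, $D^{(1)}_n$. We
assume $n\ge3$, and $n\ge4$ if $t=3$. The nodes $0$ and $1$ form a fork attached to
the node $2$. Set $q_i=q$ for $i<n$, and $q_n=q^{1/2},q^2,q$ for $t=1,2,3$.
The algebra $U_q=U_q(\mathfrak g_t)$ is generated by $e_i,f_i$ and commuting
$k_i^{\pm1}$ $(0\le i\le n)$, subject to
\begin{equation}\label{uq}
k_ie_jk_i^{-1}=q_i^{a_{ij}}e_j,\quad k_if_jk_i^{-1}=q_i^{-a_{ij}}f_j,\quad
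[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}}
\end{equation}
and the Serre relations. The coproduct is
\[
\Delta k_i=k_i\ot k_i,\qquad\Delta e_i=1\ot e_i+e_i\ot k_i,\qquad
\Delta f_i=f_i\ot1+k_i^{-1}\ot f_i .
\]
Let $U_q^\circ$ be the subalgebra for the nodes $1,\dots,n$. A vector is
\emph{singular} if it is killed by $e_1,\dots,e_n$.

\subsection{$q$-oscillator representations}
Let complex conjugation fix $v$. Give $V^{\ot N}$ the Hermitian form in which the
basis is orthogonal with square norms $\prod(q^2)_{m_{r,j}}$. Then
$(\ba^\pm)^\dagger=\ba^\mp$ and $\bk^\dagger=\bk$. No nonzero vector has norm zero,
as one sees by taking $v$ real and small. Define
\begin{gather*}
X^\pm_{r,j}=\ba^\pm_{r,j}\prod_{l>j}\bk_{r,l},\qquad
Y^\pm_{r,j}=\ba^\pm_{r,j}\prod_{l<j}\bk_{r,l},\\
E_r=\sum_jY^-_{r,j}X^+_{r+1,j},\qquad F_r=E_r^\dagger=\sum_jY^+_{r,j}X^-_{r+1,j}.
\end{gather*}
Let $\iota$ be the involution that reverses both the layers and the columns. On
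$\W$ put
\[
\Omega_r=\ba^+_{r,1}\ba^+_{r+1,2}-q\,\bk_{r,1}\bk_{r+1,2}\,\ba^+_{r,2}\ba^+_{r+1,1},
\qquad \Lambda_r=q^2\bK_r\bK_{r+1}.
\]

\begin{proposition}\label{pr:rep}
Put $\gamma_i=-q_i(1-q_i^2)^{-2}$. For $x\ne0$ the following formulas define a
$U_q(\mathfrak g_t)$ module $\W_x$ on $\W$:
\begin{align*}
&e_0=x\Omega_1,\qquad f_0=x^{-1}\gamma_0\Lambda_1^{-1}\Omega_1^\dagger,
\qquad k_0=\Lambda_1,\\
&e_r=\frac{\bK_r^{-1}E_r}{1-q^2},\qquad f_r=\frac{\bK_{r+1}^{-1}F_r}{1-q^2},
\qquad k_r=\bK_r^{-1}\bK_{r+1}\qquad(0<r<n),\\
&f_n=(\ba^+_{n,1})^t+(v\bk_{n,1})^t(\ba^+_{n,2})^t,\qquad
k_n=(v^2\bK_n)^{-t}\qquad(t=1,2),\\
&f_n=\Omega_{n-1},\qquad k_n=\Lambda_{n-1}^{-1}\qquad(t=3),\\
&e_n=\gamma_nk_nf_n^\dagger .
\end{align*}
It is a direct sum of irreducible highest weight $U_q^\circ$ modules.
\end{proposition}

\begin{proof}
We may take $x=1$. Each $f_i^\dagger$ is a nonzero multiple of $k_i^{-1}e_i$, and
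the relations involving only $k_i$-conjugation are immediate. The nodes
$0<r<n$, and the node $n$ for $t=1,2$, act as in the tensor square of the
representation $V$ in \cite[Propositions 1, 2]{KO}.

We check \eqref{uq} for the node $n$ when $t=3$. Write $\Omega=\Omega_{n-1}=A-qC$
with $A=\ba^+_{n-1,1}\ba^+_{n,2}$, and put $\alpha_j=\bk^2_{n-1,j}$ and
$\beta_j=\bk^2_{n,j}$. Then $A^\dagger C=q^2CA^\dagger$,
$C^\dagger A=q^2AC^\dagger$ and
\begin{align*}
A^\dagger A-q^2AA^\dagger&=(1-q^2)(1-q^2\alpha_1\beta_2),\\
C^\dagger C-q^2CC^\dagger&=(1-q^2)\alpha_1\beta_2(1-q^2\alpha_2\beta_1).
\end{align*}
Hence $\Omega^\dagger\Omega-q^2\Omega\Omega^\dagger=(1-q^2)(1-\Lambda_{n-1}^2)$,
which is the relation for $[e_n,f_n]$. Let $E'$ and $E''$ be the terms $j=1$ and
$j=2$ of $E_{n-1}$. Then $E'C=qCE'$, $E''A=qAE''$ and
\[
E'A-qAE'=q(E''C-qCE'')=q(1-q^2)\alpha_1\ba^+_{n,1}\ba^+_{n,2}\bk_{n,2}.
\]
So $E_{n-1}\Omega=q\Omega E_{n-1}$, that is, $[e_{n-1},f_n]=0$. The operator
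$\Omega$ acts on the layer $n-1$ only through the $Y^+_{n-1,j}$, which commute
with the $X^+_{n-1,i}$. Thus $[e_{n-2},f_n]=0$. The $e_r$ with smaller $r\ge1$ act
on other layers than $f_n$. Taking adjoints gives $[f_r,e_n]=0$ for $0<r<n$.

Conjugation by $\iota$ takes these operators $(e_r,f_r,k_r)$, $1\le r\le n$, to
$(f_{n-r},e_{n-r},k_{n-r}^{-1})$. This proves \eqref{uq} for the nodes
$0,\dots,n-1$. The nodes $0$ and $n$ act on disjoint layers, so all relations
between them hold.

Consider the algebra for the nodes $1,\dots,n$ without the Serre relations.
Orthogonal complements of its submodules are submodules, and weight spaces are
finite dimensional. Each of $e_1,\dots,e_n$ lowers the degree or moves a particle
to a later layer. Hence $\W$ is a direct sum of irreducible highest weight
modules. Such a module is determined by its highest weight. It therefore
coincides with the irreducible $U_q^\circ$ module of that highest weight, and the
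Serre relations hold on it. The same argument with lowest weights applies to
the nodes $0,\dots,n-1$.
\end{proof}

\subsection{Singular vectors and irreducible components}
Let $\Cc$ be the unital algebra of operators on $\W$ generated by the
$\bra c\Mm_1\ket\xi$. Here $c\ge0$, and $\xi=\chi_t$ if $t=1,2$, while $\xi$ runs
over the basis of $F$ if $t=3$. By Proposition \ref{pr:bv}(i), Lemma \ref{le:comm}
and \eqref{dict}, the algebra $\Cc$ commutes with $U_q$. Let $\Ss_l$ be the span of
the $\ket{i,j}$ with $i+j=l$.

For $t=1,2$ we quote \cite[Propositions 4, 5, 7, 9 and Theorem 13]{KO}. Up to a
scalar factor, $O(u)=\bra{\chi_1}u^{\bh}\Mm_1\ket{\chi_t}$ is the $R$ matrix $PR(u)$
of type $D^{(2)}_{n+1}$ or $A^{(2)}_{2n}$, respectively. For $t=1$ the singular
vectors of $\W$ have a basis $w_l\in\Ss_l$ $(l\ge0)$. For $t=2$ they have a basis
consisting of $\ket{0,0}$, $\Omega_{n-1}\ket{0,0}$ and $w_l^\pm\in\Ss_l$ $(l\ge1)$.
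The eigenvalues of $PR(u)$ on $w_l$ and $w_l^\pm$ are
\begin{equation}\label{eig}
\prod_{j=1}^l\frac{u+q^j}{1+q^ju},\qquad
\prod_{j=1}^l\frac{u\mp\sqrt{-1}\,q^{j-1/2}}{1\mp\sqrt{-1}\,q^{j-1/2}u},
\end{equation}
and the eigenvalue on the two other vectors is $1$.

\begin{proposition}\label{pr:dec}
$\W$ is the direct sum of the irreducible $U_q$ modules generated by the vectors
\[
w_l\ (l\ge0)\ \text{ for }t=1;\quad\ \ket{0,0},\,w_l^\pm\ (l\ge1)\ \text{ for }t=2;
\quad\ \ket{i,j}\ (i,j\ge0)\ \text{ for }t=3.
\]
Let $W$ be one of these components and $w$ its generator.
\begin{enumerate}
\item[(i)] $W$ is the common kernel of a subset of $\Cc$.
\item[(ii)] $w$ spans its weight space in $W$, and has the least degree in $W$.
\item[(iii)] For $t=3$, the algebra $\Cc$ induces all of $\mathrm{End}\,\Ss_l$ on
each $\Ss_l$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t=1,2$. The Taylor coefficients of $O(u)$ lie in $\Cc$. So the eigenspaces of
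$O(u)$ are $U_q$ submodules satisfying (i), and $\W$ is their direct sum. The
eigenvalues \eqref{eig} are distinct. Hence each eigenspace is irreducible under
$U_q^\circ$ and satisfies (ii), with one exception. For $t=2$ the eigenspace
containing $\ket{0,0}$ has two irreducible $U_q^\circ$ summands. On the one
containing $\ket{0,0}$ both columns have even degree, so $e_0\ket{0,0}$ lies outside
it. Thus $\ket{0,0}$ generates the eigenspace. As $\ket{0,0}$ spans its weight
space, it lies in any given submodule or in its orthogonal complement. The
eigenspace is therefore irreducible, and (ii) is clear.

Let $t=3$. The part of $\W$ with column degrees $(a,b)$ is a product of two
symmetric tensor representations of $U_q(sl_n)$. By the Pieri rule it has
$\min(a,b)+1$ irreducible components. The vectors $f_n^k\ket{a-k,b-k}$,
$0\le k\le\min(a,b)$, are killed by $e_1,\dots,e_{n-1}$. They are nonzero because
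only the term $A$ of $\Omega$ adds a particle at $(n-1,1)$, so that $\Omega$ is
injective. They have distinct weights, so they are the highest weight vectors of
these components. A nonzero vector in the image of $f_n$ is not killed by
$f_n^\dagger$. Hence the space of singular vectors is $\bigoplus_l\Ss_l$.

Put $O_k=\bra0\Mm_1\ket k$. By \eqref{edge}, $O_k\ket{i,j}$ is a nonzero multiple of
$\ket{j+k,i-k}$ if $k\le i$, and is zero otherwise. So on $\Ss_l$ the product
$O_kO_lO_i$ is a nonzero multiple of the matrix unit
$\ket{i,l-i}\mapsto\ket{k,l-k}$. This proves (iii). Consequently
$\W\simeq\bigoplus_lL_l\ot\Ss_l$, where the $L_l$ are irreducible under $U_q^\circ$
and the $\Ss_l$ are pairwise inequivalent and absolutely irreducible under $\Cc$.
For $w=\ket{i,j}$, the space $U_q^\circ w$ is then the common kernel of the
annihilator of $w$ in $\Cc$. In particular it is stable under $U_q$, and all the
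claims follow.
\end{proof}

\subsection{Quantum $R$ matrices}
We use the following part of the Drinfeld realization, due to Beck \cite{B} in the
untwisted case and Damiani \cite{D} in general. For each $i\ne0$ there are
$x_r$ $(r\in\Z)$ and $h_\pm$ in $U_q$ with these properties. All $x_r$ have the
weight of $x_0=f_i$, and $h_\pm$ has weight zero. For $r\ge1$, $x_r$ lies in the
subalgebra generated by the $e_j$ and $k_j^{\pm1}$. The commutator $[h_\pm,x_r]$
is $x_{r\pm1}$ times a nonzero scalar and a central monomial in the $k_j^{\pm1}$.
The next lemma adapts an argument known for finite dimensional modules
(cf.\ \cite{HJ}).

\begin{lemma}\label{le:borel}
Let $M$ be a $U_q$ module that is a sum of finite dimensional weight spaces. A
weight graded subspace that is stable under all $e_j$, or under all $f_j$, is a
submodule.
\end{lemma}

\begin{proof}
Fix $i\ne0$ and a weight space of $M$. Let $L_r$ be the span of the restrictions of
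the $x_s$, $s\ge r$, to this weight space. It is finite dimensional. The maps
$\mathrm{ad}\,h_\pm$ send $L_0$ onto $L_1$ and $L_1$ onto $L_0$. Since
$L_1\subset L_0$, we get $L_1=L_0$. Hence $f_i$ preserves every graded subspace
that is stable under the $e_j$. The case $i=0$ follows by a diagram automorphism
that moves the node $0$. The other assertion follows by the automorphism
$e_j\leftrightarrow f_j$, $k_j\mapsto k_j^{-1}$.
\end{proof}

\begin{proposition}\label{pr:cyc}
Let $W,W',W''$ be components of $\W$ with generators $w,w',w''$, and let $x,y,y'$ be
indeterminates. Then $w\ot w'$ generates $W_x\ot W'_y$, and $w\ot w'\ot w''$
generates $W_x\ot W'_y\ot W''_{y'}$.
\end{proposition}

\begin{proof}
Choose a linear function $d$ of the weight that each of $e_1,\dots,e_n$ raises by
$1$. Then $e_0$ changes it by $1-h$ for some integer $h>0$. Extend scalars, put
$x/y=u^h$, and conjugate by $u^d\ot1$. Up to nonzero factors, $\Delta e_i$ and
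$\Delta f_i$ become
\[
1\ot e_i+u\,e_i\ot k_i,\qquad f_i\ot1+u\,k_i^{-1}\ot f_i\qquad(0\le i\le n),
\]
where the generators now act with $x=y=1$. By Lemma \ref{le:borel}, $W$ is
generated from $w$ by the $f_i$, and $W'$ from $w'$ by the $e_i$. So at $u=0$ the
displayed operators generate $W\ot W'$ from $w\ot w'$. For each weight choose
monomials in them that give a basis at $u=0$. The determinant of these vectors is a
nonzero polynomial in $u$, so they give a basis for generic $u$. The argument
used only that $w$ and $w'$ are generating weight vectors and that weight spaces
are finite dimensional. Applying it to $W_x\ot W'_y$ and $W''$ gives the second claim.
\end{proof}

Thus, with $z=x/y$, there is at most one $U_q$ linear map
\begin{equation}\label{R}
\check R_{W,W'}(z):W_x\ot W'_y\to W'_y\ot W_x,\qquad w\ot w'\mapsto w'\ot w,
\end{equation}
over any field containing $\K(x,y)$, and its matrix elements lie in $\K(z)$. We call it
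the \emph{quantum $R$ matrix}. Its existence is part of the next theorem.

\section{$\check S^{3,t}(z)$ as quantum $R$ matrix}\label{sec:main}

\subsection{Main theorem}

\begin{theorem}\label{th:main}
For $t=1,2,3$ let $U_q$ be $U_q(B^{(1)}_n)$, $U_q(A^{(2)}_{2n-1})$, $U_q(D^{(1)}_n)$,
respectively.
\begin{enumerate}
\item[(i)] $\check S^{3,t}(x/y):\W_x\ot\W_y\to\W_y\ot\W_x$ is $U_q$ linear.
\item[(ii)] With $W,W'$ running over the components in Proposition \ref{pr:dec},
\[
\check S^{3,t}(z)=\bigoplus_{W,W'}\varrho_{W,W'}(z)\,\check R_{W,W'}(z),
\]
where $\varrho_{W,W'}(z)\in\K[[z]]$ has nonzero constant term. For $t=3$,
$w\in\Ss_l$ and $w'\in\Ss_m$, this factor is given by \eqref{rho}.
\item[(iii)] $\check S=\check S^{3,t}$ satisfies the Yang-Baxter equation on
$\W^{\ot3}$:
\[
\check S_{12}(x)\check S_{23}(xy)\check S_{12}(y)
=\check S_{23}(y)\check S_{12}(xy)\check S_{23}(x).
\]
\end{enumerate}
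\end{theorem}

\begin{remark}
The theorem completes the correspondence in \cite[Remark 14]{KO}. The vectors
$\chi_1$, $\chi_2$ and $\chi_3$ produce a short end node, a long end node and a
fork. For $t=1,2$ the $U_q$ components of $\W$ are exactly the eigenspaces of the $R$
matrices of types $D^{(2)}_{n+1}$ and $A^{(2)}_{2n}$ in \cite{KO}.
\end{remark}

In \cite{KS,KO} boundary vectors are defined by an invariance under $\Rm$; see
\eqref{RX}. The vector $\chi_3$ has the corresponding property. The words
$\Bm_{12}\Bm_{23}\Bm_{12}$ and $\Bm_{23}\Bm_{12}\Bm_{23}$ on $\W^{\ot3}$ come from two
reduced expressions of one permutation of six columns. By \eqref{braid}, a product
$\Psi$ of $\Rm$'s and permutations of the twelve auxiliary spaces conjugates the
first word into the second.

\begin{corollary}\label{co:cube}
$\Psi\,\chi_3^{\ot3}=\chi_3^{\ot3}$.
\end{corollary}

\subsection{Proof}
(i) On $V^{\ot N}$ the coproduct is related to the operators of
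Lemma \ref{le:comm} by \eqref{dict}. That lemma and Proposition \ref{pr:bv} show
that each coefficient of $\check S^{3,t}(z)$ commutes with all $k_i$, with
$e_r,f_r$ for $0<r<n$, and with $f_n,f_n^\dagger$. The proportionality of
$f_i^\dagger$ and $k_i^{-1}e_i$ is preserved by the coproduct, so $e_n$ is covered too.

For the node $0$ put $D_{x,y}=x^{H_1/2}y^{H_2/2}$. The action of $e_0$ and $f_0$ on
$\W_x\ot\W_y$ is the conjugate by $D_{x,y}$ of their action at $x=y=1$. By
\eqref{cons},
\[
D_{y,x}^{-1}\,\check S^{3,t}(x/y)\,D_{x,y}
=\bra{\chi_3}\Bm\,(x/y)^{\bh/2}\ket{\eta_t}.
\]
By Lemma \ref{le:comm}(iii), each coefficient of the right hand side commutes with
$e_0$ and $f_0$ at $x=y=1$.

(ii) Lemma \ref{le:equiv} and Proposition \ref{pr:dec}(i) show that
$\check S^{3,t}(z)$ maps $W\ot W'$ into $W'\ot W$. By Proposition \ref{pr:dec}(ii),
$w'\ot w$ spans its weight space in $W'\ot W$. Therefore
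\[
\check S^{3,t}(z)(w\ot w')=\varrho_{W,W'}(z)\,w'\ot w
\]
for a power series $\varrho_{W,W'}(z)$. Its constant term is nonzero by
Lemma \ref{le:inv}. By (i), dividing the restriction by this series gives the map
\eqref{R}. For $t=3$, Lemma \ref{le:equiv} and Proposition \ref{pr:dec}(iii) show
that the factor depends only on $l$ and $m$. It was computed in Section \ref{ss:ex}
for $w=\ket{l,0}$ and $w'=\ket{0,m}$.

(iii) On $W_{xy}\ot W'_x\ot W''_1$ both sides are $U_q$ linear. Both send
$w\ot w'\ot w''$ to
\[
\varrho_{W,W'}(y)\varrho_{W,W''}(xy)\varrho_{W',W''}(x)\;w''\ot w'\ot w .
\]
They agree by Proposition \ref{pr:cyc}. \qed

\begin{proof}[Proof of Corollary \ref{co:cube}]
Put $\xi=(\Psi-1)\chi_3^{\ot3}$, and let $T$ be the matrix of the second word.
Since $\bra0\Psi=\bra0$, part (iii) at $x=y=0$ gives
$\bra0\Bm_{23}\Bm_{12}\Bm_{23}\ket\xi=0$ for every $n\ge4$. Take matrix elements
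between states with at most one particle in each layer. By \eqref{ex1} we get
$\bra0T_{i_1j_1}\cdots T_{i_kj_k}\ket\xi=0$ for all monomials. For a reduced word
the entries of $T$ act irreducibly on the product of Fock spaces and on its
graded dual \cite{So}. Hence $\xi=0$.
\end{proof}

\appendix
\section{Operator identities for 3d $R$}\label{app:R}

\subsection{Known properties}
Let $\theta$ denote transposition with respect to the pairing. It reverses
products, exchanges $\ba^+$ and $\ba^-$, and fixes $\bk$. The following facts are
taken from \cite[Section 2 and Appendix A]{KO}. We have $\Rm=\Rm^{-1}=\Rm^\theta$ and
$\Rm^{a,b,c}_{i,j,k}=\Rm^{c,b,a}_{k,j,i}$, and
\begin{gather}
\Rm\,\ba_2^\pm\,\Rm=\ba_1^\pm\ba_3^\pm-q\bk_1\bk_3\ba_2^\pm,\qquad
\Rm\,\bk_2\ba_1^\pm\,\Rm=\bk_3\ba_1^\pm+\bk_1\ba_2^\pm\ba_3^\mp,\label{conj}\\
\Rm\,T_j^{[3]}T_{j+1}^{[2]}T_j^{[1]}=T_{j+1}^{[1]}T_j^{[2]}T_{j+1}^{[3]}\,\Rm,
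\label{braid}\\
\Rm\,\chi_t^{\ot3}=\chi_t^{\ot3}\qquad(t=1,2),\label{RX}\\
\Rm^{a,b,0}_{i,j,k}=\delta^{a+b}_{i+j}\,\delta^b_{j+k}\,(-1)^jq^{j(a+1)}
\frac{(q^2)_i}{(q^2)_a}.\label{edge}
\end{gather}
Equation \eqref{braid} is the intertwining relation of $A_q(sl_3)$, conjugated by a
constant diagonal matrix.

\subsection{Exchange relations}

\begin{lemma}\label{le:ex}
Let $\Mm$ be the one-layer factor of a word with matrix $T$. Omitting the layer
index, we have
\begin{align}
\Mm X_j^+&=\sum_iX_i^+T_{ij}\Mm,& X_i^-\Mm&=\sum_jT_{ij}\Mm X_j^-,\label{ex1}\\
\Mm Y_j^+&=\sum_iY_i^+\Mm T_{ij},& Y_i^-\Mm&=\sum_j\Mm T_{ij}Y_j^-.\label{ex2}
\end{align}
\end{lemma}

\begin{proof}
For $N=2$ and $\Mm=\Um$, the relations \eqref{conj} say
\begin{align*}
\Um X_j^+\Um^{-1}&=\sum_iX_i^+\tau_{ij},&
\Um X_j^-\Um^{-1}&=\sum_i(\tau^{-1})_{ji}X_i^-,\\
\Um^{-1}Y_i^+\Um&=\sum_jY_j^+(\tau^{-1})_{ji},&
\Um^{-1}Y_i^-\Um&=\sum_j\tau_{ij}Y_j^-.
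\end{align*}
Multiplying the two that contain $\tau^{-1}$ by $\tau$ gives the claim. For general
$N$, note that $\Um$ commutes with the product of the $\bk$'s of its two columns.
Each relation is preserved under products with distinct auxiliary spaces.
\end{proof}

Either relation for creation operators determines $\Mm$ from its value on the
empty layer. In particular \eqref{braid} remains true with the $\Mm_j$ in place
of the $T_j$. This is the $n$-layer tetrahedron equation.

\subsection{Lemmas}
On $V^{\ot N}$ with $N=2,4$ define
\begin{gather*}
G_1=\sum_j(J_1)_jY^+_{n,j},\qquad
G_2=\sum_{i,j}(J_2)_{ij}Y^+_{n,j}Y^+_{n,i},\\
G_3=\sum_{i,j}(J_3)_{ij}Y^+_{n,j}F_{n-1}Y^+_{n,i}.
\end{gather*}
For the action of $U_q(\mathfrak g_t)$ on $\W$ or $\W\ot\W$ at $x=y=1$ we have
\begin{equation}\label{dict}
\begin{gathered}
E_r=(1-q^2)\bK_re_r,\qquad F_r=(1-q^2)\bK_{r+1}f_r,\qquad
G_t=f_n\ \ (t=1,2),\\
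G_3=(1-q^2)f_n\bK_n\ \ (t=3),\qquad \iota G_3\iota=(1-q^2)e_0\bK_1 .
\end{gathered}
\end{equation}
The first line is read off from the coproduct. For the second, work in the last
layer and set
\[
Z_{b,l}=Y^+_{2b}X^-_lY^+_{2b-1}-qY^+_{2b-1}X^-_lY^+_{2b},
\]
so that $G_3=\sum_{b,l}v^{4b-4}Y^+_{n-1,l}Z_{b,l}$. If $l\notin\{2b-1,2b\}$, then
$X^-_l$ commutes with the two $Y^+$'s up to the same factor. Then $Z_{b,l}=0$,
because $Y^+_{2b}Y^+_{2b-1}=qY^+_{2b-1}Y^+_{2b}$. With
$\kappa_b=\prod_{j<2b-1}\bk_{n,j}$, the oscillator relations give
\[
Z_{b,2b-1}=(1-q^2)\kappa_b\,\ba^+_{n,2b}\bK_n,\qquad
Z_{b,2b}=-q(1-q^2)\kappa_b\,\ba^+_{n,2b-1}\bk_{n,2b}\bK_n.
\]
So $G_3$ is $(1-q^2)\Omega_{n-1}\bK_n$ for $N=2$, and
$(1-q^2)(\Omega_{n-1}\ot1+\Lambda_{n-1}\ot\Omega_{n-1})\bK_n$ for $N=4$.
Conjugating by $\iota$ gives the last formula.

\begin{lemma}\label{le:comm}
Let $\Mm$ be $\Mm_1$ or $\Bm$, and let $\zeta$ be a finite sum of auxiliary basis
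vectors.
\begin{enumerate}
\item[(i)] $\Mm$ commutes with all $\bK_r$, $E_r$ and $F_r$.
\item[(ii)] If $\xi$ has type $t$, then $\bra\zeta\Mm\ket\xi$ commutes with $G_t$
and $G_t^\dagger$.
\item[(iii)] If $\xi$ has type $3$, then $\bra\xi\Mm\ket\zeta$ commutes with
$\iota G_3\iota$ and $\iota G_3^\dagger\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The claim for $\bK_r$ is clear. Let $\Mm^{(r)}$ be the factor in the layer $r$.
By Lemma \ref{le:ex},
\begin{align*}
E_r\Mm^{(r)}\Mm^{(r+1)}
&=\sum_{i,j}\Mm^{(r)}Y^-_{r,j}X^+_{r+1,i}T_{ij}\Mm^{(r+1)}
=\Mm^{(r)}\Mm^{(r+1)}E_r,\\
\Mm^{(r)}\Mm^{(r+1)}F_r
&=\sum_{i,j}Y^+_{r,i}\Mm^{(r)}T_{ij}\Mm^{(r+1)}X^-_{r+1,j}
=F_r\Mm^{(r)}\Mm^{(r+1)}.
\end{align*}

(ii) The relations \eqref{ex2} hold for the full word $\Mm$ and the $Y^\pm$ of the
last layer. For $t=1$ the claim is immediate from \eqref{type}. Let $Z$ be $1$ or
$F_{n-1}$. Both $Z$ and $Z^\dagger$ commute with $\Mm$, so
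\begin{align*}
\Mm\,Y^+_jZY^+_i&=\sum_{k,l}Y^+_lZY^+_k\,\Mm\,T_{ki}T_{lj},\\
Y^-_iZ^\dagger Y^-_j\,\Mm&=\sum_{k,l}\Mm\,T_{ik}T_{jl}\,Y^-_kZ^\dagger Y^-_l .
\end{align*}
Multiply by $(J_t)_{ij}$, sum over $i,j$, apply to $\xi$ and use \eqref{type}.

(iii) Let $\theta$ act on the auxiliary spaces only. We have
$\tau_{ij}^\theta=\tau_{3-i,3-j}$, and reversing the columns exchanges $X_j^+$ and
$Y^+_{N+1-j}$. Hence the first relation \eqref{ex1} for $\Um$ becomes the first
relation \eqref{ex2} for $\iota\Um^\theta\iota$. It follows that
$\iota\Um^\theta\iota=\Um$. Both $\theta$ and $\iota$ reverse the order of the layer
factors, so $\iota\Mm_j^\theta\iota=\Mm_{N-j}$. Thus $\iota\Bm^\theta\iota$ is $\Bm$
with the auxiliary spaces $2$ and $3$ exchanged, and this exchange fixes $\chi_3$.
In both cases $\bra\xi\Mm\ket\zeta=\iota\bra{\zeta'}\Mm\ket\xi\iota$ for a finite
sum $\zeta'$, and (ii) applies.
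\end{proof}

\begin{lemma}\label{le:equiv}
For $O\in\Cc$ and $\check S=\check S^{3,t}(z)$ we have
$\check S(O\ot1)=(1\ot O)\check S$ and $\check S(1\ot O)=(O\ot1)\check S$.
\end{lemma}

\begin{proof}
Let $T$ be the matrix of $\Bm$, and add an auxiliary space $0$. Apply
\eqref{braid} to the spaces $(0,1,3)$ and then to $(0,2,4)$:
\[
T_3^{[0]}T_2^{[1]}T_3^{[3]}T_1^{[2]}T_2^{[4]}
\ \sim\ T_2^{[3]}T_3^{[1]}T_2^{[0]}T_1^{[2]}T_2^{[4]}
\ \sim\ T_2^{[3]}T_3^{[1]}T_1^{[4]}T_2^{[2]}T_1^{[0]}.
\]
This gives an operator $\Phi$, composed of two $\Rm$'s and a permutation of the
spaces $1,\dots,4$, such that
\begin{equation}\label{Phi}
\Phi\,TT_1^{[0]}=T_3^{[0]}T\,\Phi,\qquad
\Phi\,\Bm\Mm_1^{[0]}=\Mm_3^{[0]}\Bm\,\Phi .
\end{equation}
The space $0$ is an outer space of both $\Rm$'s. So $\Phi$ commutes with
$\bh=\bh_1+\dots+\bh_4$ and is the identity where $\bh=0$. Moreover
$\Phi^\theta=\Phi^{-1}$, and $\Phi$ fixes $\chi_t\ot\eta_t$ for $t=1,2$ by \eqref{RX}.

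We claim that $\Phi$ fixes $\ket c\ot\chi_3$ for every $c$. Let $\xi$ be its image.
Both $T_1^{[0]}$ and $T_3^{[0]}$ fix $J_3$ identically, and they act invertibly.
Hence Proposition \ref{pr:bv}(ii) and the first relation \eqref{Phi} give
$TJ_3T^\tr\xi=J_3\xi$. By the uniqueness in that proposition, $\xi=\xi'\ot\chi_3$.
The component with $\bh=0$ shows that $\xi'=\ket c$, which proves the claim. By
transposition $\Phi$ also fixes $\bra c\ot\bra{\chi_3}z^{\bh/2}$.

Evaluate the second relation \eqref{Phi} between this bra vector and the ket
vector $\chi_t\ot\eta_t$ $(t=1,2)$ or $\ket k\ot\chi_3$ $(t=3)$. This is the first
identity for the generators of $\Cc$. The second follows in the same way from
$T_1^{[0]}T\sim T_2^{[2]}T_1^{[1]}T_3^{[4]}T_2^{[3]}T_3^{[0]}$.
\end{proof}

\section{3d $L$ and fundamental representations of $U_p(C^{(1)}_n)$}\label{app:L}

Let $p=-q^{-1}$ and $n\ge2$. Keep the auxiliary spaces, and replace every other Fock
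space by $\K\ket0\oplus\K\ket1$ with orthonormal basis and
\[
\ba^+\ket0=\ket1,\quad\ba^-\ket1=\ket0,\quad\ba^+\ket1=\ba^-\ket0=0,\quad
\bk\ket m=p^m\ket m .
\]
Let $\Um$ be the identity on $\ket{00}$ and $\ket{11}$, and let it act by $\tau$ in
the basis $b_1=\ket{10}$, $b_2=\ket{01}$. Up to a flip and a gauge transformation
this is the 3d $L$ of \cite{BS}. Define $\check S^L(z)$ by \eqref{S} with $t=3$. On
the $4^n$ dimensional space $\W$ set
\begin{align*}
e_0&=x\,\ba^+_{1,1}\ba^+_{1,2},& f_0&=x^{-1}\ba^-_{1,1}\ba^-_{1,2},&
k_0&=p^{-2}\bK_1^2,\\
e_r&=\bK_r^{-1}E_r,& f_r&=\bK_{r+1}^{-1}F_r,& k_r&=\bK_r^{-1}\bK_{r+1}\quad(0<r<n),\\
e_n&=\ba^-_{n,1}\ba^-_{n,2},& f_n&=\ba^+_{n,1}\ba^+_{n,2},& k_n&=p^2\bK_n^{-2}.
\end{align*}

\begin{theorem}\label{th:L}
These formulas define a $U_p(C^{(1)}_n)$ module
$\W\simeq\bigoplus_{k=0}^nV(\varpi_k)^{\oplus(n-k+1)}$, where $V(\varpi_k)$ is the
$k$th fundamental representation and $V(\varpi_0)$ is trivial. The operator
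$\check S^L(z)$ satisfies the Yang-Baxter equation. It is the direct sum of the
quantum $R$ matrices for all pairs of summands, each multiplied by a power series
with nonzero constant term.
\end{theorem}

\begin{proof}
The nodes $0<r<n$ act as in the tensor square of the exterior algebra
representation of $U_p(sl_n)$. Both $e_{n-1}f_n$ and $f_ne_{n-1}$ vanish, since they add
three particles to one layer. The other relations \eqref{uq} at the end nodes are
immediate or follow by $\dagger$ and $\iota$. The Serre relations follow as in
Proposition \ref{pr:rep}.

Between the empty and the one-particle states, \eqref{ex1} and \eqref{ex2} for $\Um$
hold by definition. Between the one- and two-particle states each of them reduces
to $\tau\omega_{12}\tau=\omega_{12}$. So Lemma \ref{le:ex} holds. Replace $G_3$ by
\[
\sum_{i,j}(J_3)_{ij}Y^+_{n,j}Y^+_{n,i}=(p-q)f_n .
\]
Then the proofs of Lemmas \ref{le:comm} (with $Z=1$) and \ref{le:equiv} apply without
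change, and so does that of Theorem \ref{th:main}(i). Lemma \ref{le:inv} holds because
$\bra0\Um\ket0$ is again a flip with nonzero coefficients.
Lemma \ref{le:borel} and Proposition \ref{pr:cyc} apply using the automorphism
$i\mapsto n-i$. It remains to prove the analogue of Proposition \ref{pr:dec}.

Identify the states having one particle in each of the last $l$ layers, and no
others, with $(\K^2)^{\ot l}$. Map this space onto the bosonic space $\Ss_l$ by
\[
b_{j_1}\ot\dots\ot b_{j_l}\mapsto X^+_{n,j_1}\cdots X^+_{n,j_l}\ket{0,0}.
\]
By \eqref{ex1} this map intertwines the two actions of $\Mm_1$. Its kernel is spanned
by the tensors having $b_1\ot b_2-q\,b_2\ot b_1$ in two adjacent positions. On these
positions the corresponding $E_r$ is the contraction with $p$ times this tensor. So
the singular vectors of this weight form the orthogonal complement of the kernel,
and they form a $\Cc$ module isomorphic to $\Ss_l$. Their highest weight is
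$\varpi_{n-l}$. The irreducible $U_p(C_n)$ module of highest weight $\varpi_k$ has
dimension $\binom{2n}k-\binom{2n}{k-2}$, and
\[
\sum_{k=0}^n(n-k+1)\Bigl(\binom{2n}k-\binom{2n}{k-2}\Bigr)=4^n .
\]
Hence there are no other singular vectors. As in Proposition \ref{pr:dec}, each
singular weight vector generates under $U_p(C_n)$ the common kernel of its
annihilator in $\Cc$. This space is therefore an irreducible $U_p(C^{(1)}_n)$ module.
In a tensor product of two such modules the highest weight space is one
dimensional. The proofs of Theorem \ref{th:main}(ii) and (iii) now give the
remaining assertions.
\end{proof}

\begin{thebibliography}{KOS2}
\bibitem[BS]{BS} V.~V.~Bazhanov and S.~M.~Sergeev, Zamolodchikov's tetrahedron
equation and hidden structure of quantum groups, J. Phys. A 39 (2006) 3295--3310.
\bibitem[B]{B} J.~Beck, Braid group action and quantum affine algebras,
Commun. Math. Phys. 165 (1994) 555--568.
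\bibitem[D]{D} I.~Damiani, Drinfeld realization of affine quantum algebras: the
relations, Publ. RIMS 48 (2012) 661--733.
\bibitem[HJ]{HJ} D.~Hernandez and M.~Jimbo, Asymptotic representations and Drinfeld
rational fractions, Compos. Math. 148 (2012) 1593--1623.
\bibitem[KV]{KV} M.~M.~Kapranov and V.~A.~Voevodsky, 2-categories and Zamolodchikov
tetrahedra equations, Proc. Sympos. Pure Math. 56 (1994) 177--259.
\bibitem[K]{K} A.~Kuniba, Tetrahedron equation and quantum $R$ matrices for
$q$-oscillator representations mixing particles and holes, SIGMA 14 (2018) 067.
\bibitem[KO]{KO} A.~Kuniba and M.~Okado, Tetrahedron equation and quantum $R$
matrices for $q$-oscillator representations of $U_q(A^{(2)}_{2n})$,
$U_q(C^{(1)}_n)$ and $U_q(D^{(2)}_{n+1})$, Commun. Math. Phys. 334 (2015)
1219--1244, arXiv:1311.4258.
\bibitem[KOS1]{KOS1} A.~Kuniba, M.~Okado and S.~Sergeev, Tetrahedron equation and
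quantum $R$ matrices for modular double of $U_q(D^{(2)}_{n+1})$,
$U_q(A^{(2)}_{2n})$ and $U_q(C^{(1)}_n)$, arXiv:1409.1986.
\bibitem[KOS2]{KOS2} A.~Kuniba, M.~Okado and S.~Sergeev, Tetrahedron equation and
generalized quantum groups, arXiv:1503.08536.
\bibitem[KS]{KS} A.~Kuniba and S.~Sergeev, Tetrahedron equation and quantum $R$
matrices for spin representations of $B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$,
arXiv:1203.6436.
\bibitem[KLO1]{KLO1} J.-H.~Kwon, S.-M.~Lee and M.~Okado, Oscillator representations
of quantum affine orthosymplectic superalgebras, arXiv:2304.06215.
\bibitem[KLO2]{KLO2} J.-H.~Kwon, S.-M.~Lee and M.~Okado, Oscillator representations
of quantum affine orthosymplectic superalgebras II, arXiv:2610.28249.
\bibitem[N]{N} M.~Noumi, Macdonald's symmetric polynomials as zonal spherical
functions on some quantum homogeneous spaces, Adv. Math. 123 (1996) 16--77.
\bibitem[ST]{ST} A.~Sartori and D.~Tubbenhauer, Webs and $q$-Howe dualities in
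types BCD, Trans. Amer. Math. Soc. 371 (2019) 7387--7431.
\bibitem[Se]{Se} S.~M.~Sergeev, Tetrahedron equations, boundary states and hidden
structure of $U_q(D^{(1)}_n)$, arXiv:0811.4452.
\bibitem[So]{So} Ya.~S.~Soibelman, Algebra of functions on a compact quantum group
and its representations, Algebra i Analiz 2 (1990) 190--212.
\bibitem[Z]{Z} A.~B.~Zamolodchikov, Tetrahedra equations and integrable systems in
three-dimensional space, Soviet Phys. JETP 52 (1980) 325--336.
\end{thebibliography}
\end{document}
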